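# Entropy and compression for union-closed families: the constant 0.39, and asymptotically 1/2 in low dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finite union-closed family containing a nonempty set has an element in more than 39% of its sets. The previous record was 0.38288…, essentially the limit of the inequalities used to obtain it. We also prove that a union-closed family of N sets with VC-dimension d has an element of frequency at least 1/2 − 4d/(3 log₂N). Thus Frankl's conjecture holds asymptotically whenever d = o(log N). Replacing this error term by o(d/log N) is equivalent to the full conjecture. The main new tool is a chain rule for the entropy of a union that is compatible with compression. It allows Gilmer's entropy method to be combined with Reimer's argument for the average set size.

## 1. Introduction

For a finite union-closed family 𝒜 containing a nonempty set, let freq(𝒜) be the largest proportion of members that share an element. Frankl's conjecture says that freq(𝒜) ≥ 1/2; see the survey [2].

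Gilmer [6] proved the first constant bound, 0.01, by comparing the entropy of a uniform member of 𝒜 with that of the union of two independent members. Alweiss, Huang and Sellke [1], Chase and Lovett [4], Sawin [12] and Pebody [9] sharpened this to (3−√5)/2 = 0.38196…. That value is optimal for approximately union-closed families [4], and for independent samples from an arbitrary distribution [12].

Sawin showed that dependent samples give slightly more. Yu [14] and Cambie [3] evaluated his improvement as about 0.38234. Liu [8] obtained about 0.38271 under numerically verified hypotheses. The best bound to date is 0.38288525, due to Costa and Sadhu [5] and Jiang [7]. Both papers also show that their inequalities cannot go beyond 0.38288526. In total, the improvements since November 2022 amount to less than 0.001.

**Theorem 1.** *Every finite union-closed family 𝒜 containing a nonempty set has* freq(𝒜) > 0.39.

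The same method reaches the conjectured constant asymptotically for a broad class of families. Let vc(𝒜) denote the VC-dimension. Logarithms are to base 2, so vc(𝒜) ≤ log|𝒜|. For |𝒜| ≥ 2, put τ(𝒜) = vc(𝒜)/log|𝒜|.

**Theorem 2.** *Every finite union-closed family with at least two members satisfies*
$$\operatorname{freq}(\mathcal A)\ \ge\ \frac12-\frac43\,\tau(\mathcal A).$$

The main term here is best possible, and the order of the error term cannot be improved without proving the conjecture.

**Theorem 3.**

(a) *There are union-closed families with τ → 0 and* freq → 1/2.

(b) *If Frankl's conjecture is false, then for some c > 0 there are union-closed families with τ → 0 and* freq ≤ 1/2 − cτ.

*In particular, Frankl's conjecture is equivalent to the bound* freq ≥ 1/2 − o(τ) *as τ → 0.*

We do not prove the conjecture itself.

**Method.** We use only independent samples, but we use exact closure in an essential way.

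Gilmer's inequality is tight for a biased product measure. A weighted form of Reimer's inequality [10] says that the uniform measure on a union-closed family cannot resemble such a measure, unless there are also many nearly determined coordinates. These coordinates are the main difficulty, since simply discarding them destroys uniformity.

We remove them by the compression recursion familiar from the Sauer–Shelah lemma [11], which preserves both uniformity and closure. The key estimate, Lemma 6, shows that the entropy of the union loses only a bounded number of bits per generator removed. Gilmer's inequality, in turn, has a surplus on nearly determined coordinates, and this surplus bounds the number of generators removed.

Theorem 1 uses two short tables of values of explicit elementary functions. Each entry can be checked with a calculator.

## 2. Notation and Gilmer's step

We pass to complements. Throughout, 𝓕 ⊆ {0,1}ⁿ is closed under the coordinatewise minimum ∧, and L = log|𝓕| > 0. (Theorem 1 is trivial for a family with one member.) We identify vectors with sets.

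Let X and Y be independent and uniform on 𝓕, and let Z = X∧Y. Then
$$H(Z)\le L. \tag{1}$$
Put pᵢ = P(Xᵢ = 1), so that freq = 1 − min pᵢ. We discard coordinates with pᵢ = 1.

Let h be the binary entropy function. We use the standard bounds 4t(1−t) ≤ h(t) ≤ 2√(t(1−t)); see [13]. For nonnegative a₁,…,a_r, put
$$\eta(a_1,\dots,a_r)=\sum_l a_l\log\frac{a_1+\dots+a_r}{a_l}=\min_q\sum_l a_l\log\frac1{q_l}, \tag{2}$$
where q ranges over probability vectors. The function η is homogeneous, concave and nondecreasing in each variable. It satisfies
$$\eta(a,b)\le 2\sqrt{ab},\qquad \eta(a,b,c)=\eta(a,b)+\eta(a+b,c).$$

The power series of (1−u)ln(1−u) gives
$$u\,h(u')+u'h(u)-h(uu')=\frac1{\ln 2}\sum_{r\ge1}\frac{(u-u^{r+1})(u'-u'^{\,r+1})}{r(r+1)}. \tag{3}$$
This positive definiteness also underlies the concavity lemma of [1]. Define
$$j(u)=\sqrt{2u\,h(u)-h(u^2)}.$$
By Cauchy–Schwarz, the quantity in (3) is at most j(u)j(u′).

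For a random variable U in [0,1], write
$$\mathsf h(U)=\mathbb E\,h(U),\qquad \mathsf j(U)=\mathbb E\,j(U),\qquad \mathsf m(U)=\mathbb E\min(U,1-U).$$
If U′ is an independent copy of U, then
$$\mathbb E\,h(UU')\ \ge\ 2\,\mathbb E[U]\,\mathsf h(U)-\mathsf j(U)^2. \tag{4}$$

## 3. Pruning

Let 𝒢 ⊆ {0,1}^R be ∧-closed, and let i ∈ R. Let 𝒢⁰ consist of the vectors on R∖{i} that have at least one extension in 𝒢. Let 𝒢¹ consist of those that have two. Both families are ∧-closed.

Give x ∈ 𝒢 the *label* 1 if xᵢ = 1 and the restriction of x lies in 𝒢¹. Otherwise give it the label 0. Deleting coordinate i maps the members with label a bijectively onto 𝒢ᵃ.

To *prune* coordinate i of X, we record the label Dᵢ, delete the coordinate, and replace the current family 𝒢 by 𝒢^{Dᵢ}. We start with 𝓕 and prune all coordinates in an order that does not depend on the value of X. Number the coordinates so that this order is n, n−1, …, 1. The following properties are immediate.

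**(P1)** Given D_{>i}, the vector X_{≤i} is uniform on a ∧-closed family.**(P2)** The pair (D_{>i}, X_{≤i}) determines X.

**(P3)** Given (D_{>i}, X_{<i}), there are two possibilities. Either Xᵢ is a fair bit and Dᵢ = Xᵢ, in which case we call Xᵢ *free*, or Xᵢ is determined and Dᵢ = 0.

Put
$$\delta_i=\mathbb P(D_i=1),\qquad w_i=H(D_i\mid D_{>i}).$$
By (P3), wᵢ ≥ 2δᵢ.

Fix a cut-off k with 0 ≤ k ≤ n. Define
$$U_i=\mathbb P(X_i=1\mid X_{<i})\quad(i\le n),\qquad V_i=\mathbb P(X_i=1\mid X_{<i},D_{>k})\quad(i\le k).$$
Both have mean pᵢ. The chain rule and (P2) give
$$L=\sum_{i\le n}\mathsf h(U_i)=\sum_{i\le k}\mathsf h(V_i)+\sum_{i>k}w_i. \tag{5}$$
By (P3), δᵢ = 𝗆(P(Xᵢ = 1 | X_{<i}, D_{>i})). Since min(u,1−u) is concave, Jensen's inequality gives
$$\mathsf m(U_i)\ge\delta_i\quad(i\le n),\qquad \mathsf m(U_i)\ge\mathsf m(V_i)\ge\delta_i\quad(i\le k). \tag{6}$$

The next lemma explains why we call the elements of D(x) = {i : Dᵢ = 1} the generators of x.

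**Lemma 4.** *Every x ∈ 𝓕 is the least member of 𝓕 containing D(x). Moreover, 𝓕 shatters D(x). In particular, Σᵢ δᵢ ≤* vc(𝓕).

*Proof.* By ∧-closure, the first assertion follows if we show that x′ ∈ 𝓕 and D(x) ⊆ x′ ⊆ x imply x′ = x. We use induction on n.

Suppose Dₙ = 0. Induction in 𝓕⁰ gives x′_{<n} = x_{<n}. If x′ ≠ x, then xₙ = 1 and x′ₙ = 0. This would give x the label 1, a contradiction.

Suppose Dₙ = 1. Then x′ₙ = 1, and (x′_{<n},0) = x′∧(x_{<n},0) belongs to 𝓕. Hence x′_{<n} ∈ 𝓕¹, and induction in 𝓕¹ gives x′ = x.

For the second assertion, a set shattered by 𝓕⁰ is shattered by 𝓕. If 𝓕¹ shatters S, then 𝓕 shatters S∪{n}. Induction completes the proof. ∎

We next give a weighted version of Reimer's disjoint-intervals argument [10].

**Lemma 5.** *For every cut-off k,*
$$\sum_{i\le k}\mathsf h(V_i)\ \le\ \sum_{i\le k}\eta\big(1-p_i,\ \mathsf m(V_i)\big).$$

*Proof.* Condition on D_{>k}, and let 𝒢 be the family on which X_{≤k} is then uniform. By Lemma 4 applied to 𝒢, the intervals {S : D(x) ⊆ S ⊆ x}, for x ∈ 𝒢, are pairwise disjoint. Indeed, any S in such an interval determines x as the least member containing it. Hence, for any qᵢ ∈ (0,1),
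$$\sum_{x\in\mathcal G}\ \prod_{i\in D(x)}q_i\prod_{i\notin x}(1-q_i)\le1.$$
Apply the AM–GM inequality and take logarithms. Then average over D_{>k}, keeping the qᵢ fixed. This gives
$$H(X_{\le k}\mid D_{>k})\le\sum_{i\le k}\Big(\delta_i\log\frac1{q_i}+(1-p_i)\log\frac1{1-q_i}\Big).$$
Optimize over the qᵢ using (2), and apply (6). ∎

## 4. The entropy of Z under pruning

Let D′ᵢ be the labels of Y. Define the *loss* ℓᵢ by
$$H(Z_{\le i}\mid D_{>i},D'_{>i})-H(Z_{<i}\mid D_{\ge i},D'_{\ge i})=2p_iw_i-\ell_i. \tag{7}$$
If no loss were positive, summing (7) and using (1) and (5) would give Frankl's conjecture. We show that the loss is O(δᵢ), although wᵢ can be of order δᵢ log(1/δᵢ).

**Lemma 6.**

(a) *For every i, we have ℓᵢ ≤ (1.062 + 2.544 pᵢ) δᵢ.*

(b) *If pᵢ ≥ 0.61 and δᵢ ≤ 0.02, then ℓᵢ ≤ (1.89 + 2.3(pᵢ − 0.61)) δᵢ.*

*Proof.* Write p = pᵢ, p̄ = 1−p and δ = δᵢ.

First fix the values of D_{>i} and D′_{>i}. Under this conditioning, X and Y remain independent. Put
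$$x=\mathbb P(X_i=1),\qquad d=\mathbb P(D_i=1),\qquad o=x-d,$$
and define x′, d′, o′ in the same way for Y. Let W = Z_{<i} and T = (Dᵢ, D′ᵢ). The left side of (7) is the average, over the conditioning, of
$$H(Z_i,W)-H(W\mid T)=h(d)+h(d')+H(Z_i\mid T,W)-H(T\mid Z_i,W). \tag{8}$$
We split the last term according to the value of Zᵢ.

*The event Zᵢ = 1.* For each value w of W, put
$$\begin{aligned}a_w&=\mathbb P(W=w,\ Z_i=1,\ T\ne00),\\ b_w&=\mathbb P(W=w,\ Z_i=1,\ T=00),\\ c_w&=\mathbb P(W=w,\ Z_i=0,\ T=00).\end{aligned}$$
We claim that a_w ≤ c_w. Condition further on (X_{<i}, Y_{<i}), which determines W. The event {Zᵢ = 1, T ≠ 00} requires that at least one of Xᵢ, Yᵢ is free and that all free bits equal 1. It is equally likely that all free bits equal 0, and in that case Zᵢ = 0 and T = 00. This proves the claim.

On the event Zᵢ = 1, the values 10, 01, 11 of T have masses do′, d′o, dd′. Reveal first whether T = 00. The contribution of Zᵢ = 1 to H(T | Zᵢ,W) is then at most
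$$\sum_w\eta(a_w,b_w)+\eta(do',d'o,dd').$$
By the claim,
$$\sum_w\eta(a_w,b_w)\le\sum_w\eta(c_w,b_w)\le H(Z_i\mid T,W).$$
So this sum is cancelled by the third term of (8).

*The event Zᵢ = 0.* By subadditivity, its contribution is at most
$$\eta\big(d(1-x'),\ 1-xx'-d(1-x')\big)$$
plus the same expression with X and Y exchanged. Average over D′_{>i}, for which x′ has mean p. By concavity, the result is at most
$$\eta\big(d\bar p,\ (1-d)\bar p+(1-x)p\big).$$
Since ∂η(a,b)/∂b = log(1 + a/b) ≤ a/(b ln 2), we have
$$\eta(a,b+t)\le\eta(a,b)+a\log(1+t/b).$$
Also (1−x)/(1−d) ≤ 1−o. The averaged term is therefore at most
$$\bar p\,h(d)+d\,\bar p\log\frac{1-op}{\bar p}.$$

Now average (8) over both conditionings. Since 𝔼h(d) = wᵢ, we obtain
$$\ell_i\ \le\ \mathbb E\Big[2d\,\bar p\log\frac{1-op}{\bar p}\Big]+\mathbb E\,\eta(do',d'o,dd'). \tag{9}$$
Here (d,o) and (d′,o′) are independent and identically distributed, with 𝔼d = δ and 𝔼o = ō, where ō = p−δ.

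*Proof of (a).* The first term of (9) is at most 2δp̄ log(1/p̄) ≤ 1.062δ. By concavity, the second is at most δ·η(ō,ō,δ). Use (2) with q = (a,a,a²), where a = √2−1. This gives
$$\eta(\bar o,\bar o,\delta)\le2p\log(1+\sqrt2)\le2.544\,p.$$

*Proof of (b).* We have η(do′,d′o) ≤ 2√(dd′oo′) ≤ (d+d′)(o+o′)/2. By the grouping identity and concavity, the second term of (9) is at most 𝔼[do] + δō + δ·η(2ō,δ). Hence
$$\ell_i\le\delta\Big(\bar o+\eta(2\bar o,\delta)+\max_{0\le o\le1}\Big[o+2\bar p\log\frac{1-op}{\bar p}\Big]\Big).$$
Using (2) with q = (63/64, 1/64), we get
$$\bar o+\eta(2\bar o,\delta)\le1.046(p-\delta)+6\delta\le0.738+1.046(p-0.61).$$
Next bound the logarithm by its tangent at z₀ = 1.22/ln 2, for which 2 log(z₀/e) < −1.254. Since p ≥ 0.61,
$$o+2\bar p\log\frac{1-op}{\bar p}\le o+\frac{1-op}{0.61}-1.254\,\bar p\le1.151+1.254(p-0.61).$$
Adding these two estimates proves (b). ∎

**Proposition 7.** *Let φ ≤ min pᵢ. For every cut-off k,*
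$$(2\phi-1)L\le\sum_{i\le k}\Big[\mathsf j(V_i)^2-2(p_i-\phi)\mathsf h(V_i)\Big]+\sum_{i>k}\Big[\ell_i-4(p_i-\phi)\delta_i\Big]. \tag{10}$$
*When k = n, we have Vᵢ = Uᵢ.*

*Proof.* Summing (7) over i > k gives
$$H(Z)=H(Z_{\le k}\mid D_{>k},D'_{>k})+\sum_{i>k}(2p_iw_i-\ell_i).$$
We treat the first term as Gilmer does. Conditioning reduces entropy, so it is at least
$$\sum_{i\le k}H(Z_i\mid X_{<i},Y_{<i},D_{>k},D'_{>k})=\sum_{i\le k}\mathbb E\,h(V_iV_i')\ge\sum_{i\le k}\big[2p_i\mathsf h(V_i)-\mathsf j(V_i)^2\big],$$
by (4). Now use (1), (5) and wᵢ ≥ 2δᵢ. ∎

## 5. Proofs of Theorems 1 and 2

For a random variable U in [0,1] with mean p ≥ 0.61, put
$$Q(U)=\mathsf j(U)^2-2(p-0.61)\,\mathsf h(U).$$
Note that 𝗆(U) ≤ 1−p ≤ 0.39. Put g(m) = η(0.39, m).

We need one inequality about a single random variable. It is proved in Section 6.

**Lemma 8.** *There is an increasing function θ on [0, 0.39], with θ(m) = 0.52m for m ≤ 0.02, such that the following hold whenever 𝔼U ≥ 0.61 and m = 𝗆(U).*

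(a) *Q(U) ≤ 0.28 𝗁(U) − θ(m).*

(b) *If m ≥ 0.02, then Q(U) < 0.45(𝗁(U) − g(m)) + (11/3)θ(m).*

### Proof of Theorem 1

Suppose that pᵢ ≥ 0.61 for every i.

Choose the pruning order as follows. As long as some remaining coordinate would have δᵢ ≤ 0.02 if it were pruned next, prune it. Since δᵢ is an unconditional probability, this choice does not depend on the value of X. When no such coordinate is left, let k be the number of remaining coordinates, and prune those in any order.

Thus δᵢ ≤ 0.02 for i > k. For i ≤ k, the stopping rule says that
$$\mathsf m\big(\mathbb P(X_i=1\mid X_{[k]\setminus\{i\}},D_{>k})\big)>0.02.$$
Jensen's inequality then gives 𝗆(Vᵢ) > 0.02.

First apply (10) with φ = 0.61 and cut-off n. By Lemma 8(a) and (5),
$$0.22L\le0.28L-\sum_i\theta(\mathsf m(U_i)).$$
Hence
$$\sum_i\theta(\mathsf m(U_i))\le0.06\,L. \tag{11}$$

Next apply (10) with φ = 0.61 and cut-off k. By Lemma 6(b),
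$$0.22L\le\sum_{i\le k}Q(V_i)+1.89\sum_{i>k}\delta_i.$$
For i > k, we have 1.89δᵢ ≤ (11/3)θ(δᵢ), with strict inequality if δᵢ > 0. For i ≤ k, we use Lemma 8(b). Since L > 0, either k ≥ 1 or some δᵢ is positive. Therefore
$$0.22L<0.45\sum_{i\le k}\big[\mathsf h(V_i)-g(\mathsf m(V_i))\big]+\frac{11}3\Big(\sum_{i\le k}\theta(\mathsf m(V_i))+\sum_{i>k}\theta(\delta_i)\Big).$$
The first sum is at most 0 by Lemma 5, because 1−pᵢ ≤ 0.39. The expression in large parentheses is at most 0.06L, by (6), (11) and the monotonicity of θ. We obtain 0.22L < 0.22L, a contradiction. ∎

### Proof of Theorem 2

Let φ = min pᵢ. By Theorem 1, φ < 0.61. Use (10) with k = 0, followed by Lemma 6(a) and Lemma 4:
$$(2\phi-1)L\le(1.062+2.544\,\phi)\sum_i\delta_i\le\frac83\operatorname{vc}(\mathcal F).$$
Complementation preserves VC-dimension, and freq = 1−φ. ∎

## 6. Proof of Lemma 8

Define the increasing, convex, continuously differentiable function
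$$\psi(s)=\begin{cases}3.5s^2,&0\le s\le0.1,\\ 1.6s^2+0.38s-0.019,&s\ge0.1.\end{cases}$$
It satisfies s² ≤ ψ(s) ≤ 3.5s². Put ξ(u) = h(u) − 2min(u,1−u), which is nonnegative.

### 6.1 Pointwise bounds on j

Write v = 1−u. Direct expansion gives
$$j(u)^2=2v\big(1-h(v/2)\big)=\frac{v\,G(u)}{\ln2},$$
where
$$G(u)=(1+u)\ln(1+u)+v\ln v=\sum_{r\ge1}\frac{u^{2r}}{r(2r-1)}.$$
The ratio G(u)/u² increases from 1 to 2 ln 2. In particular,
$$j(u)^2\le2u^2v,\qquad j(u)\le0.55. \tag{12}$$

For u ≤ 1/2, evaluating this ratio at 1/2 gives
$$j(u)\le0.87u\sqrt{2v}\le0.87u+0.435u(1-2u).$$
Since h(u) ≥ 4uv, we have ξ(u) ≥ 2u(1−2u). Hence
$$j(u)\le0.87u+0.22\,\xi(u)\qquad(u\le1/2). \tag{13}$$

For u ≥ 1/2, we claim that
$$j(1-v)\le\hat\jmath(v):=0.87v+(1-2v)\,\psi^{-1}\Big(\frac{h(v)-2v}{1-2v}\Big), \tag{14}$$
where ĵ(1/2) = 0.435.

Suppose first that v ≤ 0.005. By (12),
$$(1-2v)\,\psi\Big(\frac{j(1-v)}{1-2v}\Big)\le\frac{7v}{1-2v}\le7.08v\le h(v)-2v.$$
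The last step holds because h(v)/v is decreasing and h(0.005) > 0.0454. This proves (14) in this range.

For the remaining values we interpolate. The function ĵ is concave, because (b,y) ↦ bψ⁻¹(y/b) is concave and is increasing in y. Differentiation gives
$$-\sqrt{\ln2}\;j''(u)=\frac{\ln^2(1+u)-vG/(1+u)}{(vG)^{3/2}}\le\frac1{(1+u)v^{3/2}},$$
where we used (1+u)ln²(1+u) ≤ u² ≤ G(u).

Consequently, on an interval [v₀,v₁], the function j(1−v) − 4.84√v/(2−v₁) is convex. It follows that j(1−v) exceeds its chord on this interval by at most
$$\varepsilon=\frac{1.21\,(\sqrt{v_1}-\sqrt{v_0})^2}{(2-v_1)(\sqrt{v_0}+\sqrt{v_1})}.$$
It therefore suffices to check that ĵ − j ≥ ε at both endpoints. Table 1 does this. In each row, ε refers to the interval from that row to the next.

**Table 1.**

| v | j(1−v) ≤ | ĵ(v) ≥ | ε ≤ |
|---|---|---|---|
| 0.005 | 0.09874 | 0.10443 | 0.00306 |
| 0.01 | 0.13818 | 0.14168 | 0.00245 |
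| 0.017 | 0.17776 | 0.18065 | 0.00240 |
| 0.027 | 0.22007 | 0.22295 | 0.00216 |
| 0.04 | 0.26209 | 0.26511 | 0.00284 |
| 0.06 | 0.31093 | 0.31404 | 0.00294 |
| 0.087 | 0.35930 | 0.36232 | 0.00266 |
| 0.12 | 0.40177 | 0.40459 | 0.00254 |
| 0.16 | 0.43739 | 0.44001 | 0.00177 |
| 0.20 | 0.46088 | 0.46340 | 0.00204 |
| 0.25 | 0.47773 | 0.48025 | 0.00155 |
| 0.30 | 0.48384 | 0.48640 | 0.00176 |
| 0.36 | 0.47995 | 0.48244 | 0.00142 |
| 0.42 | 0.46601 | 0.46809 | 0.00054 |
| 0.46 | 0.45193 | 0.45342 | 0.00049 |
| 0.50 | 0.43443 | 0.43500 | |

This proves (14).

### 6.2 Reduction to two real variables

Let U have mean p ≥ 0.61, and abbreviate 𝗁 = 𝗁(U), 𝗃 = 𝗃(U) and m = 𝗆(U). Put
$$B=\mathbb E(2U-1)^+=p-m,\qquad b=0.61-m,$$
so that 0 < b ≤ B. Let
$$\xi_-=\mathbb E[\xi(U);\,U<1/2],\qquad \xi_+=\mathbb E[\xi(U);\,U\ge1/2].$$
Define s by ψ(s) = ξ₊/B. Since ξ₊ ≤ B, we have s ≤ 1.

By (13), (14) and Jensen's inequality,
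$$\mathsf h=2m+B\psi(s)+\xi_-,\qquad \mathsf j\le0.87m+Bs+0.22\,\xi_-.$$
As 𝗃 ≤ 0.55, it follows that 𝗃² ≤ (0.87m+Bs)² + 0.25ξ₋. Moreover, s ≤ 1 and s² ≤ ψ(s) give
$$(0.87m+Bs)^2-(0.87m+bs)^2\le2(B-b)\,s\,(0.87m+Bs)\le2(p-0.61)\,\mathsf h.$$
Hence, for every A ≥ 0.25,
$$A\,\mathsf h-Q(U)\ \ge\ \Phi_A(m,s):=A\big(2m+b\,\psi(s)\big)-(0.87m+bs)^2. \tag{15}$$
Since b = 0.61−m, the function Φ_A is concave in m for fixed s.

We also need an upper bound on s. For any m′ > 0 with m ≤ m′ ≤ 0.39,
$$\psi(s)\le\rho(m'):=\frac{\eta(0.61,m')-2m'}{0.61-m'}. \tag{16}$$
To see this, put q = m′/(0.61+m′). By (2), for u ≥ 1/2,
$$\xi(u)\le(2u-1)\log\frac1{1-q}+(1-u)\log\frac1{4q(1-q)}.$$
Take expectations over the event U ≥ 1/2 and divide by B. Then (16) follows from m/B ≤ m′/(0.61−m′).

### 6.3 The function θ

Let θ be the piecewise linear function through the points (m_r, θ_r) of Table 2. The other columns are explained below.

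**Table 2.**

| m_r | θ_r | ρ(m_{r+1}) ≤ | s_r | Θ_r | ε_r |
|---|---|---|---|---|---|
| 0 | 0 | 0.1491 | 0.227 | | |
| 0.02 | 0.0104 | 0.2777 | 0.328 | 0.0344 | 0.0037 |
| 0.05 | 0.0178 | 0.3720 | 0.390 | 0.0592 | 0.0015 |
| 0.08 | 0.0213 | 0.4482 | 0.435 | 0.0746 | 0.0010 |
| 0.11 | 0.0240 | 0.5125 | 0.470 | 0.0855 | 0.0007 |
| 0.14 | 0.0262 | 0.5682 | 0.499 | 0.0941 | 0.0006 |
| 0.17 | 0.0282 | 0.6175 | 0.524 | 0.1020 | 0.0005 |
| 0.20 | 0.0301 | 0.6616 | 0.545 | 0.1095 | 0.0004 |
| 0.23 | 0.0320 | 0.7015 | 0.563 | 0.1165 | 0.0004 |
| 0.26 | 0.0338 | 0.7379 | 0.580 | 0.1230 | 0.0003 |
| 0.29 | 0.0357 | 0.7713 | 0.595 | 0.1289 | 0.0003 |
| 0.32 | 0.0376 | 0.8022 | 0.608 | 0.1344 | 0.0003 |
| 0.35 | 0.0393 | 0.8401 | 0.624 | 0.1394 | 0.0004 |
| 0.39 | 0.0430 | | 0.624 | 0.1454 | |

**Proof of Lemma 8(a).** The numbers s_r are nondecreasing and satisfy ψ(s_r) ≥ ρ(m_{r+1}). By (16), if m ∈ [m_r, m_{r+1}], then s ≤ s_r. By (15) and concavity in m, it suffices to check in every row that
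$$\Phi_{0.28}(m_r,s)\ge\theta_r\qquad(0\le s\le s_r). \tag{17}$$

Suppose m_r ≥ 0.05. The derivative ∂Φ₀.₂₈/∂s is linear on each of [0, 0.1] and [0.1, 0.624], and it is negative at s = 0, 0.1 and 0.624. So the minimum is at s = s_r, and substitution verifies (17).

In the first two rows, the function is concave for s ≥ 0.1. For m_r = 0, it is nonnegative on [0, 0.1] and at s = 0.227. For m_r = 0.02, its value at s = 0.328 exceeds 0.012, and its minimum on [0, 0.1] is
$$0.0112-\frac{0.98}{0.39}\,(0.0174)^2>0.0104.$$
This proves (17). ∎

**Proof of Lemma 8(b).** By (15), it suffices to show that
$$0.45\,g(m)-\Phi_{0.45}(m,s)<\tfrac{11}3\theta(m)\qquad(0.02\le m\le0.39,\ s\ge0). \tag{18}$$
The left side is concave and piecewise quadratic in s. For the rows with m ≤ 0.11, its maximum over s is
$$0.45\big(g(m)-2m\big)+\frac{1.575\,(0.87m)^2}{0.965+m}.$$
For the rows with m ≥ 0.14, its maximum is
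$$0.45\big(g(m)-2m\big)+(0.87m)^2+0.00855\,b+\frac{b\,(1.74m-0.171)^2}{4(0.11+m)}.$$
The entry Θ_r is an upper bound for this maximum at m = m_r.

Now fix s. The function −Φ₀.₄₅ is convex in m, and g″(m) ≥ −1/(m ln 2). So on [m_r, m_{r+1}], the left side of (18) exceeds its chord by at most
$$\frac{0.45\,(m_{r+1}-m_r)^2}{8\,m_r\ln2}\le\varepsilon_r.$$
Table 2 shows that (11/3)θ − Θ > ε_r at both endpoints of each such interval. This proves (18). ∎

## 7. Proof of Theorem 3

We continue to work with ∧-closed families. Given ∧-closed families 𝒫₁,…,𝒫_K of equal size, and a nonempty S ⊆ [K], put
$$\mathcal P_S=\Big\{\bigwedge_{s\in S}x^s:\ x^s\in\mathcal P_s\Big\}.$$
The union 𝓕 of all the 𝒫_S is ∧-closed, and 𝒫_s ∩ 𝒫_{s′} ⊆ 𝒫_{\{s,s′\}}.

Suppose that K is fixed and that |𝒫_S| = o(|𝒫₁|) whenever |S| ≥ 2. Then each frequency in 𝓕 is, up to o(1), the average of the corresponding frequencies in 𝒫₁,…,𝒫_K.

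We take each 𝒫_s to be a product over disjoint blocks of coordinates. Let K ≥ 7 be odd.

**Chain blocks.** Fix an integer a ≤ (K+1)/2. For each s₀ ∈ [K] and each a-element set I ⊆ [K]∖{s₀}, take a block of 2^λ − 1 coordinates. On this block, the factor of 𝒫_s is:

- a maximal chain, of size 2^λ, if s = s₀;
- the single all-ones vector, if s ∈ I;
- the single all-zeros vector, otherwise.

Let E be the total contribution of these blocks to log|𝒫_s|. It is proportional to λ and independent of s. Every chain-block coordinate has average frequency at least a/K.

Put β = a/(K−1) ≤ 2/3. A chain survives in 𝒫_S only if s₀ ∈ S and S∖{s₀} ⊆ I. So for |S| = t ≥ 2, the chain blocks contribute at most
$$t\beta^{t-1}E\le2\beta E$$
to log|𝒫_S|. A set shattered by 𝓕 contains at most one coordinate of each chain block.

**Proof of (a).** Use only chain blocks, with a = (K−3)/2, so that 2β < 1. As λ → ∞, the VC-dimension stays bounded and all frequencies are at least 1/2 − 3/(2K) − o(1).

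Take complements and let K → ∞, choosing λ sufficiently large for each K. Then τ → 0 and lim sup freq ≤ 1/2. Theorem 2 gives the matching lower bound.

**Proof of (b).** If the conjecture fails, there is a ∧-closed family ℰ with |ℰ| ≥ 2 whose frequencies are all at least 1/2 + ε, for some ε > 0. Fix γ < 1 with γ(1/2+ε) > 1/2, and let K be large.

Use chain blocks with a = (K+1)/2, so that 2β = 1 + 2/(K−1). In addition, for every I ⊆ [K] of size ⌊γK⌋, take M blocks on which the factor of 𝒫_s is ℰ if s ∈ I, and the single all-zeros vector otherwise. For large K, every coordinate has average frequency at least 1/2 + 1/(2K).

Let E′ be the contribution of the new blocks to log|𝒫_s|. For |S| ≥ 2, they contribute at most γE′ to log|𝒫_S|. Let λ and M tend to infinity with
$$(1-\gamma)E'\sim\frac{3E}{K-1}.$$
Then, for |S| ≥ 2,
$$\log|\mathcal P_S|-\log|\mathcal P_1|\le\frac{2E}{K-1}-(1-\gamma)E'\longrightarrow-\infty.$$
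So all frequencies in 𝓕 are eventually at least 1/2 + 1/(3K).

The projection of 𝓕 onto the new blocks has at most 2^{K+E′} members. Hence vc(𝓕) ≤ E′ + O_K(1), while log|𝓕| ≥ E. Eventually, therefore,
$$\tau\le\frac4{(1-\gamma)K}.$$
The complementary family thus satisfies freq ≤ 1/2 − cτ, with c = (1−γ)/12. Letting K → ∞ proves (b). ∎
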